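# A short proof of Hummel's theorem on unambiguous tree languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel proved that some language of infinite trees is unambiguous, has an unambiguous complement, and is topologically harder than every set in the σ-algebra generated by the analytic sets. We give a short, self-contained proof. One construction, which adds five states to an automaton, implements the Suslin operation unambiguously. Applying it twice gives the theorem.

## 1. Introduction

A parity tree automaton is *unambiguous* if it has at most one accepting run on each tree. A language is *strongly unambiguous* if both it and its complement are recognised by unambiguous automata. Write $\sigma(\mathbf\Sigma^1_1)$ for the σ-algebra generated by the analytic sets, and $\overline K$ for the complement of $K$.

Deterministic tree languages are co-analytic. Hummel [5] showed that unambiguous ones can be much more complex. We prove his result in the following form.

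**Theorem.** *There are languages $G$ and $H$ of infinite binary trees over $\{0,1\}$ such that:*

1. *each of $G,\overline G,H,\overline H$ is recognised by an unambiguous parity automaton with priorities in $\{0,1,2\}$;*
2. *$G$ is $\mathbf\Sigma^1_1$-complete;*
3. *every set in $\sigma(\mathbf\Sigma^1_1)$ reduces continuously to $H$, and $H\notin\sigma(\mathbf\Sigma^1_1)$.*

### Previous work

The simplest earlier proof known to me is the original one [5]. It first builds automata for an analytic-complete language and its complement. It then needs:

- a second construction, which evaluates infinitary Boolean formulas;
- a description of the malformed formulas, and a transfinite induction on the others, to prove unambiguity;
- a third construction, which finds the rightmost malformed branch, to handle the complement;
- the fact that $\sigma(\mathbf\Sigma^1_1)$ has no complete set, whose proof is deferred to an appendix.

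Later work obtains stronger lower bounds with further machinery. Duparc, Fournier and Hummel [2] construct a Wadge-increasing chain of length $\varphi_2(0)$ of unambiguous languages with priorities $0,1,2$. Hummel's thesis [6] iterates the formula construction. Skrzypczak [8] reduces every parity game language to an unambiguous language, using ordinal signatures and a game that compares them. His lower bound is far higher than the one above, although his theorem makes no assertion about complements.

### What is new

The new ingredient is Lemma 1: *strong unambiguity is preserved by a tree version of the Suslin operation.* Applying it once gives $G$, and applying it again gives $H$. None of the four steps listed above is needed. The inputs of the operation sit at fixed nodes, so no tree is malformed and no ordinals occur. One transition table handles a language and its complement. The map that proves hardness also proves $H\notin\sigma(\mathbf\Sigma^1_1)$, because it has a fixed point. The proof also identifies the exact complexity of $H$.

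Three ideas are borrowed. Removing ambiguity by preferring the leftmost witness comes from [5]. Lemma 2 is classical (see [7, §25.C]), and we include its proof. Diagonalising through a fixed point is Arnold's method [1]. For a broader connection between classical set operations and tree automata, without unambiguity, see [4]. Non-Borel regular languages inside $\sigma(\mathbf\Sigma^1_1)$ were studied in [3].

## 2. Definitions

**Trees and automata.** Let $T$ be the set of trees $t:\{l,r\}^*\to\{0,1\}$. The subtree of $t$ at a node $v$ is $t_v$, where $t_v(v')=t(vv')$. A transition of an automaton reads the state and letter at a node and assigns a pair of states to its left and right children. A run is accepting if, on every branch, the largest priority seen infinitely often is even.

**Spaces.** A set $B\subseteq X$ *reduces* to $K\subseteq T$ if $B=f^{-1}(K)$ for a continuous $f:X\to T$. As usual, $X$ ranges over the zero-dimensional Polish spaces, which up to homeomorphism are the closed subsets of $\mathbb N^{\mathbb N}$. We regard $T$ as such a subset by listing the nodes in order of length. A set is *analytic* if it is the projection of a closed subset of $X\times\mathbb N^{\mathbb N}$. See [7, §§7, 14] for these conventions.

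**The Suslin operation.** The letters $s,u$ range over nonempty finite sequences of natural numbers, and $\alpha|n$ denotes the first $n$ terms of $\alpha$. For a family of sets $(B_s)$, put
$$\mathcal A_sB_s=\{x:\ \exists\alpha\in\mathbb N^{\mathbb N}\ \ \forall n\ge1\quad x\in B_{\alpha|n}\}.$$
We call such an $\alpha$ a *witness* for $x$.

Every analytic set $A\subseteq X$ has a representation
$$A=\mathcal A_uC_u,\quad\text{where membership in $C_u$ depends only on the first $|u|$ coordinates.}\tag{1}$$
Indeed, let $A$ be the projection of a closed set $F$. For $u$ of length $m$, put $x\in C_u$ if some $(x',\beta)\in F$ has $x'|m=x|m$ and $\beta|m=u$. Since $F$ is closed, $\alpha$ is a witness for $x$ exactly when $(x,\alpha)\in F$.

**The two languages.** To $s=(s_1,\dots,s_n)$ associate the node
$$w(s)=(r^{s_1}lr)\cdots(r^{s_{n-1}}lr)\,(r^{s_n}ll).$$
This word determines $s$, has length at least $|s|$, and contains $ll$ only at its end. Hence a concatenation $w(s)w(u)$ determines both $s$ and $u$.

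For $K\subseteq T$ define
$$S(K)=\mathcal A_s\{t: t_{w(s)}\in K\}.$$
Let $R$ be the set of trees whose root is labelled $1$. Our languages are
$$G=S(R),\qquad H=S(\overline G).$$

## 3. The automaton

**Lemma 1.** *If $K$ and $\overline K$ have unambiguous automata, then so do $S(K)$ and its complement. The construction adds five states, with priorities in $\{0,1,2\}$.*

**Proof.** Put $Y=S(K)$ and $Z=\{t:t_l\in K\text{ and }t_r\in Y\}$. Splitting off the first term of a witness gives
$$t\in Y\iff t_{r^il}\in Z\text{ for some }i\ge0.\tag{2}$$
Consequently,
$$t\in Y\iff t_l\in Z\ \text{ or }\ t_r\in Y.\tag{3}$$

Let $k$ and $\bar k$ be the initial states of the given automata. Add the following states, whose transitions ignore the input letter.

| state | language | priority | transitions (left, right) |
|:-:|:-:|:-:|:--|
| $y$ | $Y$ | 1 | $(z,\top)$ or $(\bar z,y)$ |
| $z$ | $Z$ | 2 | $(k,y)$ |
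| $\bar y$ | $\overline Y$ | 0 | $(\bar z,\bar y)$ |
| $\bar z$ | $\overline Z$ | 1 | $(\bar k,\top)$ or $(k,\bar y)$ |
| $\top$ | $T$ | 0 | $(\top,\top)$ |

A state at a node *claims* that the subtree there belongs to its language. The languages of $k$ and $\bar k$ are $K$ and $\overline K$. We show that a false claim has no accepting run and that a true claim has exactly one.

For $\alpha\in\mathbb N^{\mathbb N}$, let $\pi_\alpha$ be the branch $(r^{\alpha_1}lr)(r^{\alpha_2}lr)\cdots$. Then $w(\alpha|n)$ is the left child of the node reached by the $n$-th left turn of $\pi_\alpha$. The following can be read off the table.

> $(*)$ Suppose a branch of a run starts in $y$, stays in $\{y,z\}$, and visits $z$ infinitely often. Then it is $\pi_\alpha$ for some $\alpha$, and the run has state $k$ at every $w(\alpha|n)$. The same holds with $\bar y,\bar z$ in place of $y,z$.

*Accepted claims are true.* Take an accepting run from $y$ on $t$. Every transition from $y$ or $z$ has a child in $\{y,z\}$, so some branch stays in $\{y,z\}$. By the parity condition it visits $z$ infinitely often. By $(*)$, $t\in Y$.

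Next take an accepting run from $\bar y$ on $t$, and suppose that $t\in Y$, with witness $\alpha$. Along $\pi_\alpha$ the run cannot use $(\bar k,\top)$, since that would put $\bar k$ on a subtree $t_{w(\alpha|n)}\in K$. So $\pi_\alpha$ stays in $\{\bar y,\bar z\}$ and visits $\bar z$ after each left turn. This violates the parity condition. Hence $t\notin Y$.

The assertion for $z$ and $\bar z$ now follows from their transitions, and for $\top$ it is trivial.

*A true claim has exactly one accepting run.* By (3) and the definition of $Z$, the transitions in each row split the language of that row into disjoint cases. So whenever a new state makes a true claim, exactly one transition makes the claims at both children true. Follow these transitions from the root. On reaching $k$ or $\bar k$, continue with the unique accepting run of the given automaton. Since accepted claims are true, no other run can be accepting.

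It remains to check that this run is accepting. A branch that enters $\top$ or one of the given automata satisfies the parity condition. Every other branch eventually stays in $\{y,z\}$ or in $\{\bar y,\bar z\}$, so it can fail in only two ways.

- It has state $y$ at every node from some $v$ on. Then $t_v\in Y$, while $t_{vr^il}\notin Z$ for all $i$. This contradicts (2).
- From some node $v$ with state $\bar y$, it stays in $\{\bar y,\bar z\}$ and visits $\bar z$ infinitely often. Then $(*)$ gives $t_v\in Y$, contradicting the claim at $v$. ∎

The languages $R$ and $\overline R$ have deterministic automata with priorities in $\{0,1\}$. Applying Lemma 1 to $R$ and then to $\overline G$ proves **part 1** of the theorem.

## 4. The topology

Let $\Gamma$ be the class of sets $\mathcal A_sB_s$ in which every $B_s$ is co-analytic.

**Lemma 2.** $\sigma(\mathbf\Sigma^1_1)\subseteq\Gamma$.

**Proof.** The class $\Gamma$ contains the co-analytic sets, by taking constant families. It contains the analytic sets by (1), because clopen sets are co-analytic. We check that it is closed under countable unions and intersections. Let $B^i=\mathcal A_sB^i_s$ for $i\in\mathbb N$, with all $B^i_s\subseteq X$ co-analytic.

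For the union, let the first term of the witness choose $i$. That is, put $D_{(i)}=X$ and $D_{(i,s_1,\dots,s_n)}=B^i_{(s_1,\dots,s_n)}$. Then $\mathcal A_sD_s=\bigcup_iB^i$.

For the intersection, interleave the witnesses. Partition the positive integers into infinite sets $N_0,N_1,\dots$. If $|s|\in N_i$, put $D_s=B^i_{s'}$, where $s'$ is the subsequence of $s$ at the positions in $N_i$. Then $\alpha$ witnesses $x\in\mathcal A_sD_s$ exactly when, for every $i$, its subsequence along $N_i$ witnesses $x\in B^i$. Thus $\mathcal A_sD_s=\bigcap_iB^i$.

Therefore $\{B: B\in\Gamma\text{ and }\overline B\in\Gamma\}$ is a σ-algebra containing the analytic sets. ∎

**Proof of part 2.** The language $G$ is the projection of the closed set $\{(t,\alpha):\forall n\ge 1\ \ t(w(\alpha|n))=1\}$, so it is analytic. Given an analytic set $A=\mathcal A_uC_u$ as in (1), let $g(x)$ be the tree labelled $1$ exactly at the nodes $w(u)$ with $x\in C_u$. Then $g$ is continuous and $g^{-1}(G)=A$. ∎

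**Proof of part 3.** Let $B\subseteq X$ belong to $\Gamma$. By (1) we can write
$$B=\mathcal A_s\big(X\setminus\mathcal A_uC_{s,u}\big),$$
where membership in $C_{s,u}$ depends only on the first $|u|$ coordinates. Let $f(x)$ be the tree labelled $1$ exactly at the nodes $w(s)w(u)$ with $x\in C_{s,u}$. Then $f(x)_{w(s)}\in G$ if and only if $x\in\mathcal A_uC_{s,u}$. Hence
$$f(x)\in H\iff x\in B.\tag{4}$$
The label $f(x)(v)$ depends only on the first $|v|$ coordinates of $x$, so $f$ is continuous. By Lemma 2, every set in $\sigma(\mathbf\Sigma^1_1)$ therefore reduces to $H$.

Now suppose $\overline H\in\Gamma$, and apply this construction to $X=T$ and $B=\overline H$. The first $m$ nodes in our listing have depth less than $m$. So the labels of $f(t)$ at depth $m$ depend only on the labels of $t$ at smaller depths. We can therefore define, level by level, a tree $t$ with $f(t)=t$. For this tree, (4) says
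$$t\in H\iff t\notin H,$$
a contradiction. Thus $\overline H\notin\Gamma$. By Lemma 2, $\overline H\notin\sigma(\mathbf\Sigma^1_1)$, and so $H\notin\sigma(\mathbf\Sigma^1_1)$. ∎

This completes the proof of the theorem.

## 5. Two by-products

**Exact complexity and iteration.** Since $G$ is analytic, $H\in\Gamma$ by definition. So (4) shows that $H$ is $\Gamma$-complete.

More generally, put $\Gamma_1=\mathbf\Sigma^1_1$, and let $\Gamma_{n+1}$ consist of the sets $\mathcal A_s\overline{B_s}$ with all $B_s\in\Gamma_n$. These are the finite levels of Selivanovski's hierarchy of C-sets. Put $H_1=G$ and $H_{n+1}=S(\overline{H_n})$.

**Corollary.** *For every $n\geq 1$, the language $H_n$ is $\Gamma_n$-complete and strongly unambiguous, with priorities in $\{0,1,2\}$.*

**Proof.** Lemma 1 gives the automata. Each $\Gamma_n$ is closed under continuous preimages, so $H_n\in\Gamma_n$ by induction. By (1), a set in $\Gamma_n$ is obtained from clopen sets $C_{s^1,\dots,s^n}$ by $n$ nested Suslin operations separated by complements. To reduce it to $H_n$, send $x$ to the tree labelled $1$ exactly at the nodes $w(s^1)\cdots w(s^n)$ with $x\in C_{s^1,\dots,s^n}$. ∎

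**A deterministic complement.** Hummel also notes that his analytic-complete language has a deterministic complement and a nondeterministic Büchi automaton. To obtain these properties here, modify $G$ so that it tests the label at the parent of $w(s)$ instead of at $w(s)$. These parents are distinct, so the proof of part 2 still applies.

In Lemma 1, replace the condition $t_l\in K$ by "the root of $t$ is labelled $1$". Correspondingly, a transition that sent $k$ or $\bar k$ to the left now sends $\top$ there, and requires the current letter to be $1$ or $0$, respectively. The proof is otherwise unchanged, and the automaton started in $\bar y$ is now deterministic. For a Büchi automaton, keep only $y,z,\top$, replace $(\bar z,y)$ by $(\top,y)$, and give $\top$ priority $2$. This automaton guesses an arbitrary witness.
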